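\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\title{Dividing Chores without a Fixed Point:\\ Nearly EF1 with Constant-Factor Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study polynomial-time algorithms for dividing indivisible chores. Under additive disutilities, there is always an allocation that is envy-free up to one chore (EF1) and fractionally Pareto optimal (fPO), but finding one is PPAD-complete. The known polynomial-time algorithms with a constant-factor guarantee on efficiency lose a factor of at least two in fairness. For envy-freeness up to any chore (EFX), a $2$-approximation exists under additive disutilities. Its proof also rests on a fixed-point theorem, and it does not cover subadditive disutilities.

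We give two algorithms that need no fixed point:
\begin{itemize}
\item For additive disutilities, any number of agents and every $\eps\in(0,1]$, we compute an allocation that is $(1+\eps)$-EF1 and $(7+2/\eps)$-fPO, in time polynomial in the input length and $1/\eps$.
\item For subadditive disutilities, we compute a $2$-EFX allocation in polynomial time whenever all agents but one belong to two types. The preferences of the remaining agent are arbitrary and need not be known.
\end{itemize}
The first algorithm uses a market in which expensive chores pay nobody. These chores are then divided by round robin, and a matching on the last round certifies efficiency.
\end{abstract}

\section{Introduction}
A competitive equilibrium (CE) with equal incomes divides a set of divisible chores in a way that is both envy-free and efficient~\cite{BMSY17}. Chaudhury, Garg, McGlaughlin and Mehta~\cite{CGMM22} gave a combinatorial algorithm for an approximate CE, with the product of the disutilities as its potential function. They also showed that this potential yields an EF1 and Pareto optimal (PO) allocation of \emph{indivisible} chores under bivalued preferences. They singled out the case of general additive preferences as a major open question. We ask how much a potential of this kind can achieve in the general case.

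\paragraph{EF1 and efficiency.} Mahara~\cite{Mahara26} settled existence: by a fixed-point argument, an EF1 and fPO allocation always exists. Shah~\cite{Shah26} then showed that finding one is PPAD-complete. With $n$ agents, it is PPAD-hard even to find an allocation that is $(1+1/n)$-EF1 and $(1+n^{-4})$-fPO. Thus an efficient algorithm must give up something in fairness or in efficiency, unless PPAD has polynomial-time algorithms. The same paper computes
\begin{itemize}
\setlength\itemsep{0em}
\item a $(1+2/t)$-EF1 and $(1+t)$-fPO allocation for $0<t\le 1$, and
\item a $(1+1/t)$-EF1 and $(2+t)$-PO allocation for $1/2<t\le 1$.
\end{itemize}
The fairness factor is at least $3$ in the first family and at least $2$ in the second. So even after dropping a chore, an agent may find her bundle twice as costly as that of another agent. Round robin, on the other hand, is exactly EF1 but has no constant guarantee on efficiency. This leaves open whether fairness can be made almost exact at a constant loss in efficiency. Our main result shows that it can.

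\begin{theorem}\label{thm:ef1}
For additive disutilities and every rational $\eps\in(0,1]$, an allocation that is $(1+\eps)$-EF1 and $(7+2/\eps)$-fPO can be computed in time polynomial in the input length and $1/\eps$.
\end{theorem}

Neither factor depends on the number of agents, the number of chores or the disutility values. The algorithm solves $\mathcal{O}(n\log(mR)/\eps^4)$ linear programs and two matching problems. Here $m$ is the number of chores, and $R$ is the largest ratio between two positive disutility values of one agent. To our knowledge, this is the first polynomial-time algorithm for general additive instances that combines constant-factor efficiency with a fairness factor below $2$.

\paragraph{EFX beyond additive disutilities.} EFX allocations of additive chores may fail to exist, already with two types of agents~\cite{HT26}. Garg and Murhekar~\cite{GM26} used Mahara's theorem to show that $2$-EFX allocations always exist. For subadditive disutilities no factor below $2$ is possible in general~\cite{Chr26}, and the factor $2$ is known to be attainable for three agents~\cite{CS24,AADM24}. Our second result extends the three-agent theorem to two groups of any size and one further agent.

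\begin{theorem}\label{thm:efx}
Suppose that each of the agents $1,\dots,n-1$ has one of two monotone subadditive disutility functions. With $\mathcal{O}(m^2)$ comparisons of bundles under these two functions, we can partition the chores into $n$ bundles with the following property. Whichever bundle agent $n$ takes, the other bundles can be assigned so that agents $1,\dots,n-1$ are $2$-EFX. In particular, if agent $n$ takes her cheapest bundle, the allocation is $2$-EFX.
\end{theorem}

\paragraph{What remains open.} Both theorems fall short of the strongest statements one could hope for. We do not obtain \emph{exact} EF1 with constant-factor efficiency, and we do not know whether the efficiency factor must grow as $\eps\to0$. We also do not obtain $2$-EFX for arbitrary subadditive agents, or in polynomial time for arbitrary additive agents.
\medskip

\noindent{\bf Organization.} Section~\ref{sec:model} gives the definitions and the ideas behind both algorithms. Section~\ref{sec:rw} discusses related work and the origins of our tools. Sections~\ref{sec:ef1} and~\ref{sec:efx} prove Theorems~\ref{thm:ef1} and~\ref{thm:efx}.

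\section{Model and Technical Overview}\label{sec:model}
There is a set $[n]$ of agents and a set $[m]$ of indivisible chores. Agent $i$ has a monotone disutility function $D_i$ on sets of chores, with $D_i(\emptyset)=0$. It is \emph{subadditive} if $D_i(S\cup T)\le D_i(S)+D_i(T)$ for all $S,T$. It is \emph{additive} if $D_i(S)=\sum_{j\in S}d_{ij}$ for rationals $d_{ij}\ge0$. An \emph{allocation} $X=\langle X_1,\dots,X_n\rangle$ is a partition of $[m]$. In the additive case, a \emph{fractional allocation} is a matrix $z\ge0$ with $\sum_i z_{ij}=1$ for all $j$, and $D_i(z_i)=\sum_j d_{ij}z_{ij}$.

\begin{definition}
Let $\alpha,\beta\ge1$. An allocation $X$ is
\begin{enumerate}
\setlength\itemsep{0em}
\item {\bf $\alpha$-EF1} if for all $i,k$ with $X_i\ne\emptyset$, some $j\in X_i$ satisfies $D_i(X_i\setminus j)\le\alpha D_i(X_k)$;
\item {\bf $\alpha$-EFX} if for all $i,k$, every $j\in X_i$ satisfies $D_i(X_i\setminus j)\le\alpha D_i(X_k)$;
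\item {\bf $\beta$-fPO} if no fractional allocation $z$ has $\beta D_i(z_i)\le D_i(X_i)$ for all $i$, with at least one strict inequality.
\end{enumerate}
\end{definition}

Our version of $\beta$-fPO implies the one in~\cite{Shah26}, which only excludes a $z$ for which all inequalities are strict. It also implies $\beta$-PO, where $z$ must be integral. We certify it as follows.

\begin{observation}\label{obs:cert}
If there are weights $u_i>0$ with $\sum_i u_iD_i(X_i)\le\beta\sum_j\min_i u_id_{ij}$, then $X$ is $\beta$-fPO.
\end{observation}
\begin{proof}
Every fractional allocation $z$ has $\sum_i u_iD_i(z_i)\ge\sum_j\min_iu_id_{ij}$. A violation of $\beta$-fPO would give $\beta\sum_iu_iD_i(z_i)<\sum_iu_iD_i(X_i)$.
\end{proof}

\subsection{Nearly EF1 with Constant-Factor Efficiency}
Positive weights $w_i$ define prices $p_j=\min_iw_id_{ij}$. Chore $j$ is a \emph{minimum pain per buck} (MPB) chore of agent $i$ if $w_id_{ij}=p_j$. In weighted units, every agent finds a bundle at least as costly as its price, and finds a bundle of her MPB chores exactly as costly. Hence MPB bundles of nearly equal price are nearly envy-free.

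\paragraph{The obstacle: several expensive chores.} Rounding a CE changes an agent's earning by up to the price of one chore. This is harmless only if all prices are small compared with the earnings. The earning-restricted equilibrium of Garg, Murhekar and Qin~\cite{GMQ25} caps the amount that a chore can pay, and so bounds the rounding error in earnings. But if the cap is an $\eps$ fraction of the earning, one agent can receive about $1/\eps$ capped chores while another receives none. Their true disutilities are unbounded, and EF1 lets her drop only one of them.

\paragraph{Overcoming the obstacle: expensive chores pay nobody.} We cap prices at $1$, but send the chores that reach the cap to a \emph{pool} and credit no agent for them. Only the earnings from the cheap chores are equalized. We fix the scale by requiring that the capped prices sum to $Kn$, where $K\approx2/\eps$. Such an equilibrium can be approximated with the potential $\sum_i\ln w_i$, which is the dual form of the product of disutilities.

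The pool can now be divided without regard to prices, and we use round robin. This is EF1 on the pool, however large the disutilities are. The only other source of envy is the rounding of the cheap chores, which contributes about $2$. Every bundle costs at least about $K-2$, so the allocation is $(1+\eps)$-EF1.

\paragraph{Recovering efficiency.} Round robin can give an agent a chore that is far from MPB for her. Two facts about its last round let us repair this. First, the last $n$ chores can be matched to the agents in any way without harming EF1. Second, each of them costs every agent at least $1$, and at least as much as each of her earlier picks. So an agent's last chore makes up an $\Omega(1/K)$ fraction of her whole bundle. We match the last round so as to minimize the product of the disutilities. The dual solution of this one matching then gives the weights for Observation~\ref{obs:cert}.

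\subsection{2-EFX for Subadditive Disutilities}
If all agents are of one type $A$, we can start from single chores and repeatedly merge the two cheapest bundles, as in Huffman's algorithm~\cite{Huf52}. At every stage, each bundle is a single chore or the union of two sets that are no costlier than any other bundle. By subadditivity, this is $2$-EFX.

With a second type $B$, we undo the merges of $A$ in reverse order. Each time this splits a bundle, $B$ merges its own two cheapest bundles. The reverse order keeps the surviving bundles of $A$ acceptable to $A$. A split may create a piece that is too cheap in the eyes of $B$, but $B$ absorbs such a piece at once. Finally, $B$ gains a bundle only when some bundle is acceptable to both types. That bundle leaves room for the agent whose preferences are unknown.

\section{Further Related Work}\label{sec:rw}
For divisible chores, Bogomolnaia et al.~\cite{BMSY17} characterized CE as critical points of the product of disutilities. Computing an exact CE was recently shown to be CLS-complete~\cite{KMN26,LMTYZ26}. Our iteration of linear programs adapts the greedy Frank--Wolfe method of Chaudhury, Kroer, Mehta and Nan~\cite{CKMN24} to capped prices. Our normalization is a price version of the truncated proportional share~\cite{BEF22}.

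Earning-restricted equilibria were introduced in~\cite{GMQ25}. Approximation schemes for them are given in~\cite{Mur26,QFLLC26}, and yield $(3+\eps)$-EFX allocations of additive chores in polynomial time.

The work closest to Theorem~\ref{thm:ef1} is~\cite{Shah26}, whose algorithms round such an equilibrium. We take from it the idea of certifying approximate fPO by the dual of a minimum-product matching; matching duals are also used in~\cite{GMQ25}. The rounding in Lemma~\ref{lem:round} is the slot rounding of Shmoys and Tardos~\cite{ST93}. What we add is the unpaid pool and its combination with round robin, which allows the cap to be an arbitrarily small fraction of a bundle.

For three agents, Theorem~\ref{thm:efx} recovers the $2$-EFX guarantee of~\cite{CS24,AADM24}. Division with an agent whose preferences are unknown is studied for other fairness notions in~\cite{ABR19}.

\section{The Algorithm for Additive Disutilities}\label{sec:ef1}
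A chore with $d_{ij}=0$ can be set aside and given to $i$ at the end. This creates no envy and changes neither side of the inequality in Observation~\ref{obs:cert}. So we assume that all $d_{ij}>0$. Throughout this section,
\[
K=\lceil2/\eps\rceil+3\qquad\text{and}\qquad\eta=\eps/2 .
\]
The algorithm has three phases: it computes prices, rounds the resulting fractional assignment, and divides the pool. The first two phases are needed only when $m\ge Kn$, which we assume until Section~\ref{sec:pool}.

\subsection{Price Update}
We treat the pool as an extra agent $0$.

\begin{definition}\label{def:pe}
A \emph{pooled equilibrium} consists of weights $w\in\mathbb{R}^n_{>0}$ and shares $x_{ij}\ge0$ with $\sum_{i=0}^nx_{ij}=1$ for every chore $j$, subject to the conditions below. We write $p_j=\min_{i\in[n]}w_id_{ij}$, $q_j=\min\{p_j,1\}$ and $e_i=\sum_jq_jx_{ij}$.
\begin{enumerate}
\setlength\itemsep{0em}
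\item[(E1)] If $i\in[n]$ and $x_{ij}>0$, then $w_id_{ij}=p_j\le1$.
\item[(E2)] If $x_{0j}>0$, then $p_j\ge1$.
\item[(E3)] $\sum_jq_j=Kn$.
\item[(E4)] $|e_i-e_k|\le\eta$ for all $i,k\in[n]$.
\end{enumerate}
\end{definition}

Consider the polyhedron
\[
F=\Big\{(w,q)\in\mathbb{R}^n\times\mathbb{R}^m\ \Big|\ q_j\le w_id_{ij}\ \ \forall i,j;\quad q_j\le1\ \ \forall j;\quad\sum_jq_j\ge Kn\Big\}.
\]
Summing the first family of constraints over $j$ shows that every point of $F$ satisfies
\begin{equation}\label{eq:lb}
w_i\ \ge\ \frac{Kn}{\sum_jd_{ij}}\ \ge\ \frac{1}{m\max_jd_{ij}} .
\end{equation}
The vector $q$ is bounded on $F$, so $F$ contains no line. Hence each linear program in Algorithm~\ref{alg:price} has an optimal vertex.

\begin{algorithm}[ht]
\caption{Price-Update}\label{alg:price}
\begin{algorithmic}
\State $\delta\gets\eta/(4K)$, and $v_i\gets1/\min_jd_{ij}$ for all $i\in[n]$.
\Loop
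\State Let $(w,q)$ be a vertex of $F$ that minimizes $\sum_iw_i/v_i$.
\If{$|w_i/v_i-1|\le\delta$ for all $i$}
\State \Return $(w,q)$ and an optimal dual solution.
\EndIf
\State $v\gets w$.
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:conv}
Algorithm~\ref{alg:price} stops after at most $1+4n\ln(mR)/\delta^2$ iterations, and each iteration takes polynomial time.
\end{lemma}
\begin{proof}
The initial $v$ together with $q=\mathbf 1$ lies in $F$, because $m\ge Kn$. Every later $v$ also comes from a point of $F$. So in each iteration the ratios $r_i=w_i/v_i$ are positive and satisfy $\sum_ir_i\le n$. Therefore
\[
\sum_i\ln v_i-\sum_i\ln w_i\ \ge\ \sum_i\,(r_i-1-\ln r_i).
\]
Every term on the right is nonnegative. Since $\delta\le1/2$, a term with $|r_i-1|>\delta$ is at least $\delta^2/4$. Hence each iteration but the last lowers $\sum_i\ln v_i$ by at least $\delta^2/4$. By~\eqref{eq:lb}, the total decrease is at most $n\ln(mR)$. After the first iteration, $v$ is always part of a vertex of the fixed polyhedron $F$, so all numbers have polynomial length.
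\end{proof}

\begin{lemma}\label{lem:pe}
The output of Algorithm~\ref{alg:price} yields a pooled equilibrium.
\end{lemma}
\begin{proof}
Let $y_{ij}\ge0$, $y_{0j}\ge0$ and $\lambda\ge0$ be the optimal dual variables of the constraints $q_j\le w_id_{ij}$, $q_j\le1$ and $\sum_jq_j\ge Kn$, respectively. Dual feasibility reads
\[
\sum_jd_{ij}y_{ij}=\frac1{v_i}\quad\forall i\in[n],\qquad\qquad\sum_{i=0}^ny_{ij}=\lambda\quad\forall j\in[m].
\]
The first equation shows that $y\ne0$, so $\lambda>0$. Put $x=y/\lambda$. Then the shares of each chore sum to $1$.

We now use complementary slackness. If $x_{ij}>0$ with $i\in[n]$, then $q_j=w_id_{ij}\ge p_j\ge q_j$, so $w_id_{ij}=p_j=q_j\le1$. If $x_{0j}>0$, then $1=q_j\le p_j$. This proves (E1) and (E2). One of the two cases applies to each chore, so $q_j=\min\{p_j,1\}$ for all $j$, as in Definition~\ref{def:pe}. Condition (E3) holds because $\lambda>0$.

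Finally, for $i\in[n]$ we have $e_i=\sum_jw_id_{ij}x_{ij}=r_i/\lambda$, where $r_i=w_i/v_i\in[1-\delta,1+\delta]$. By (E3) these earnings sum to at most $Kn$, so $1/\lambda\le K/(1-\delta)\le2K$. Thus $|e_i-e_k|\le4\delta K=\eta$, which is (E4).
\end{proof}

\subsection{Rounding}
We include the standard argument~\cite{ST93} because we need its bound in both directions.

\begin{lemma}\label{lem:round}
Given a pooled equilibrium, we can find in polynomial time a partition $Y_0,Y_1,\dots,Y_n$ of the chores such that, for $0\le i\le n$, every $j\in Y_i$ has $x_{ij}>0$, and $\big|\sum_{j\in Y_i}q_j-e_i\big|\le1$.
\end{lemma}
\begin{proof}
For each $i$, sort the chores with $x_{ij}>0$ by nonincreasing $q_j$. Pour the amounts $x_{ij}$ in this order into consecutive slots of capacity $1$. All slots of $i$ are full, except possibly the last. The result is a fractional matching between chores and slots that saturates every chore and every full slot. The bipartite matching polytope is integral, so its support contains an integral matching that saturates the same vertices. Let $Y_i$ be the set of chores matched to slots of $i$.

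Let $V_t$ be the $q$-weighted content of slot $t$ of agent $i$. Then $V_t\le1$ and $\sum_tV_t=e_i$. A chore matched to slot $t\ge2$ has $q_j\le V_{t-1}$, and a chore matched to slot $1$ has $q_j\le1$. This gives the upper bound $e_i+1$. Whenever slot $t+1$ exists, slot $t$ is full and is matched to a chore with $q_j\ge V_{t+1}$. This gives the lower bound $e_i-V_1\ge e_i-1$.
\end{proof}

\subsection{Main Algorithm}\label{sec:pool}
Algorithm~\ref{alg:main} combines the two phases above with the division of the pool $Y_0$. It covers all values of $m$.

\begin{algorithm}[ht]
\caption{Full Algorithm}\label{alg:main}
\begin{algorithmic}
\If{$m\ge Kn$}
\State Compute a pooled equilibrium $(w,x)$ and round it to $Y_0,Y_1,\dots,Y_n$.
\Else
\State $Y_0\gets[m]$; for all $i\in[n]$, $Y_i\gets\emptyset$ and $w_i\gets1/\min_jd_{ij}$.
\EndIf
\State $H\gets Y_0$, and $Z_i\gets\emptyset$ for all $i\in[n]$.
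\While{$|H|>n$}
\State The next agent $i$ in the order $1,\dots,n,1,\dots,n,\dots$ moves her cheapest chore of $H$ to $Z_i$.
\EndWhile
\State Match the chores of $H$ to distinct agents, minimizing the product of the disutilities.
\State Add to $Z_i$ the chore $h_i$ matched to $i$, if there is one.
\State \Return $X$ with $X_i=Y_i\cup Z_i$ for all $i\in[n]$.
\end{algorithmic}
\end{algorithm}

The matching step is an assignment problem with costs $\ln d_{ij}$. The Hungarian method solves it in polynomial time with multiplications and divisions of rationals.

For the analysis, put $c_{ij}=w_id_{ij}$ and $c_i(S)=w_iD_i(S)$, and let $s_i=\sum_{j\in Y_i}p_j$ for $i\in[n]$. In both branches of the algorithm we have
\begin{equation}\label{eq:basic}
c_{ij}\ge p_j\ \text{ for all }i,j,\qquad c_i(Y_i)=s_i,\qquad p_j\ge1\ \text{ for all }j\in Y_0 .
\end{equation}
We first show that the bundles have nearly equal size, if each chore from the pool counts as $1$.

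\begin{lemma}\label{lem:size}
Every agent $i$ has $s_i+|Z_i|\le K+3$. If $m\ge Kn$, then also $s_i+|Z_i|\ge K-2-\eta$ and $s_i\le s_k+2+\eta$ for all $i,k\in[n]$.
\end{lemma}
\begin{proof}
Let $b=|Y_0|$. Each $|Z_i|$ equals $\lfloor b/n\rfloor$ or $\lceil b/n\rceil$. If $m<Kn$, then $s_i=0$ and $|Z_i|\le K$.

Now let $m\ge Kn$, and let $\bar e$ be the average of $e_1,\dots,e_n$. By (E3), $e_0/n=K-\bar e$. By (E2) and Lemma~\ref{lem:round}, $|b-e_0|\le1$. Since $|Z_i|$ is within $(n-1)/n$ of $b/n$, it is within $1$ of $K-\bar e$. By (E1) and Lemma~\ref{lem:round}, $s_i$ is within $1$ of $e_i$. By (E4), $e_i$ is within $\eta$ of both $\bar e$ and $e_k$. So $s_i+|Z_i|$ is within $2+\eta$ of $K$, and $s_i$ is within $2+\eta$ of $s_k$.
\end{proof}

\begin{lemma}\label{lem:fair}
The allocation $X$ is $(1+\eps)$-EF1.
\end{lemma}
\begin{proof}
Fix agents $i\ne k$, and let $Z_i'$ be the set of chores that $i$ picks in the while loop. We claim that $c_i(Z_i')\le c_i(Z_k)$. This is clear if $Z_i'=\emptyset$. Otherwise the loop ends with $|H|=n$, so $h_k$ exists. Map each pick of $i$ other than her last one to the next pick of $k$, which comes before $i$ picks again. Map the last pick of $i$ to $h_k$. This map is injective. Each image was still available when $i$ made the corresponding pick, so it costs her at least as much. The claim follows.

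The set $Y_i\cup Z_i'$ is $X_i$ with at most one chore removed. If $m<Kn$, then $Y_i=\emptyset$, and the claim shows that $X$ is EF1. Otherwise, by~\eqref{eq:basic} and Lemma~\ref{lem:size},
\[
c_i(Y_i\cup Z_i')\ \le\ s_k+2+\eta+c_i(Z_k)\ \le\ c_i(X_k)+2+\eta .
\]
The same two facts give $c_i(X_k)\ge s_k+|Z_k|\ge K-2-\eta\ge2/\eps+1/2$. Therefore $2+\eta=2+\eps/2\le\eps\,c_i(X_k)$, and so $c_i(Y_i\cup Z_i')\le(1+\eps)\,c_i(X_k)$.
\end{proof}

The weights $w$ need not certify efficiency, since $c_i(h_i)$ can be arbitrarily larger than the price of $h_i$. We correct them with the dual of the matching.

\begin{lemma}\label{lem:eff}
The allocation $X$ is $(K+3)$-fPO.
\end{lemma}
\begin{proof}
Let $H$ be the set left after the while loop. If $|H|=n$, every agent is matched, so scaling the disutilities by $w$ does not change which matchings are optimal. If $|H|<n$, the scaling matters, and we take the product in the matching step to be that of the weighted disutilities $c_{ij}$. In either case the matching minimizes $\sum_i\ln c_i(h_i)$ among the matchings that saturate $H$.

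By linear programming duality, after exponentiating, there are numbers $\pi_j>0$ for $j\in H$ and $\gamma_i\ge1$ for $i\in[n]$ such that
\begin{itemize}
\setlength\itemsep{0em}
\item $\gamma_ic_{ij}\ge\pi_j$ for all $i\in[n]$ and $j\in H$, with equality when $j=h_i$, and
\item $\gamma_i=1$ when $i$ is unmatched.
\end{itemize}
We apply Observation~\ref{obs:cert} with $u_i=\gamma_iw_i$. As all $\gamma_i\ge1$, every chore has $\min_iu_id_{ij}\ge p_j$. Every chore of $H$ also has $\min_iu_id_{ij}\ge\pi_j$. The sets $H,Y_1,\dots,Y_n$ are disjoint, so
\begin{equation}\label{eq:low}
\sum_j\min_iu_id_{ij}\ \ge\ \sum_{i\in[n]}s_i+\sum_{j\in H}\pi_j .
\end{equation}

If $i$ is unmatched, then $|H|<n$ and the while loop never ran. So $X_i=Y_i$ and $u_iD_i(X_i)=s_i$.

If $i$ is matched, then $c_i(h_i)\ge1$ by~\eqref{eq:basic}. Moreover, $h_i$ was available at each of her picks, so no chore of $Z_i$ costs her more than $h_i$. With Lemma~\ref{lem:size} we get
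\[
u_iD_i(X_i)=\gamma_i\big(s_i+c_i(Z_i)\big)\ \le\ \big(s_i+|Z_i|\big)\,\gamma_i\,c_i(h_i)\ \le\ (K+3)\,\pi_{h_i}.
\]
Summing over all agents and comparing with~\eqref{eq:low} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ef1}]
Run Algorithm~\ref{alg:main}, with the weighted disutilities $w_id_{ij}$ in the matching step. By Lemmas~\ref{lem:fair} and~\ref{lem:eff}, the output is $(1+\eps)$-EF1 and $(K+3)$-fPO, and $K+3\le7+2/\eps$. Since $\delta=\eps/(8K)=\Omega(\eps^2)$, Lemma~\ref{lem:conv} bounds the number of linear programs by $\mathcal{O}(n\log(mR)/\eps^4)$. All other steps take polynomial time.
\end{proof}

\section{The Algorithm for Subadditive Disutilities}\label{sec:efx}
Among the agents $1,\dots,n-1$, let $a$ have the disutility function $D_A$ and $b$ have the function $D_B$, so that $n=a+b+1$. If $m\le n$, any partition into bundles of at most one chore proves Theorem~\ref{thm:efx}. So we assume $m>n$.

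\begin{definition}
Let $\cP$ be a partition of the chores. An agent with disutility function $D$ \emph{accepts} a bundle $P\in\cP$ if $|P|=1$, or if $P=S\cup T$ for two sets with
\[
\max\{D(S),D(T)\}\le D(Q)\qquad\text{for all }Q\in\cP\setminus\{P\}.
\]
We call $(S,T)$ a \emph{witness}.
\end{definition}

Every agent accepts her cheapest bundle $P$, with the witness $(P,\emptyset)$. A subadditive agent who receives a bundle that she accepts is $2$-EFX. Indeed, either the bundle is a single chore, or $D(P)\le D(S)+D(T)\le2D(Q)$ for every other bundle $Q$. This is our only use of subadditivity. The rest of the section holds for all monotone functions.

\subsection{Merging for Type $A$}
Let $\cA_m$ be the partition into single chores. For $r=m-1,\dots,n$, obtain $\cA_r$ from $\cA_{r+1}$ by merging its two $D_A$-cheapest members $S_r$ and $T_r$ into $N_r=S_r\cup T_r$. Ties are broken arbitrarily, here and below.

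\begin{observation}\label{obs:huff}
Let $\cP$ be a partition whose bundles are unions of members of $\cA_r$. Then type $A$ accepts every bundle of $\cP$ that is itself a member of $\cA_r$.
\end{observation}
\begin{proof}
Such a bundle is a single chore or equals $N_t$ for some $t\ge r$. In the second case, every other bundle of $\cP$ contains a member of $\cA_{t+1}$ different from $S_t$ and $T_t$. By monotonicity, $(S_t,T_t)$ is a witness.
\end{proof}

\subsection{Passing Bundles to Type $B$}
Algorithm~\ref{alg:sweep} maintains a partition into $n$ nonempty bundles. Red bundles are meant for type $A$, and blue bundles for type $B$.

\begin{algorithm}[ht]
\caption{Split-and-Merge}\label{alg:sweep}
\begin{algorithmic}
\State $\cP\gets\cA_n$, with all bundles red.
\For{$r=n,\dots,m-1$}
\If{$N_r$ is a red bundle of $\cP$}
\State Let $\cP'$ be $\cP$ with $N_r$ replaced by the two red bundles $S_r$ and $T_r$.
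\State Let $U$ and $V$ be the two $D_B$-cheapest bundles of $\cP'$.
\If{$U$ and $V$ are both red, and $\cP$ has $b$ blue bundles}
\State \Return $\cP$.
\EndIf
\State $\cP\gets\cP'$ with $U$ and $V$ replaced by the blue bundle $U\cup V$.
\EndIf
\EndFor
\State \Return $\cP$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:inv}
Throughout Algorithm~\ref{alg:sweep}, the partition $\cP$ has at most $b$ blue bundles, type $A$ accepts every red bundle, and type $B$ accepts every blue bundle.
\end{lemma}
\begin{proof}
The number of blue bundles grows only when $U$ and $V$ are both red, and then it grows by one. The stopping rule keeps it at most $b$.

At the start of iteration $r$, every bundle is a union of members of $\cA_r$, and every red bundle is a member of $\cA_r$. This follows by induction, since $N_r$ is the only member of $\cA_r$ missing from $\cA_{r+1}$, and it is split if it is a red bundle. The same holds with $r=m$ after the last iteration. So Observation~\ref{obs:huff} covers the red bundles.

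For the blue bundles, consider one update. The new bundle has the witness $(U,V)$. Let $Q\notin\{U,V\}$ be an old blue bundle. It has at least two chores, so it had a witness $(S,T)$ before the update. Put $\theta=\max\{D_B(S),D_B(T)\}$. Every old bundle costs type $B$ at least $\theta$; for $Q$ itself this follows from monotonicity.

Hence the only bundles of $\cP'$ that can cost less than $\theta$ are $S_r$ and $T_r$. Any such bundle is among the two cheapest, and is merged. The merged bundle $U\cup V$ either equals $N_r$ or contains another old bundle, so it also costs at least $\theta$. Thus $(S,T)$ is still a witness for $Q$.
\end{proof}

\begin{lemma}\label{lem:surplus}
In the returned partition, type $A$ accepts at least $a+1$ bundles, type $B$ accepts at least $b+1$ bundles, and every bundle is accepted by some type.
\end{lemma}
\begin{proof}
There are at least $n-b=a+1$ red bundles. By Lemma~\ref{lem:inv}, only the claim about type $B$ remains. If the loop runs to its end, all red bundles are single chores, and type $B$ accepts all $n$ bundles.

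Otherwise the algorithm stops in some iteration $r$, with $b$ blue bundles and with $U$ and $V$ red. It suffices to find one red bundle of $\cP$ that type $B$ accepts. If $\{U,V\}=\{S_r,T_r\}$, then $(S_r,T_r)$ is a witness for $N_r$. If not, at least one of $U$ and $V$ is a bundle of $\cP$; let $P$ be the $D_B$-cheapest such bundle. Then $P$ is no costlier than any bundle of $\cP\setminus\{N_r\}$. Also, one of $S_r$ and $T_r$ lies outside $\{U,V\}$, so $D_B(P)\le D_B(N_r)$ by monotonicity. Thus $P$ is a cheapest bundle of $\cP$ for type $B$, and is accepted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efx}]
Run Algorithm~\ref{alg:sweep}. Mark the red bundles for type $A$, and mark for type $B$ the bundles identified in the proof of Lemma~\ref{lem:surplus}. Every bundle has a mark. At most $n-(b+1)=a$ bundles are marked only for $A$, and at most $b$ are marked only for $B$.

Let agent $n$ take any bundle. Give each remaining bundle with one mark to a distinct agent of that type, and give the bundles with both marks to the agents who are left. Each of the agents $1,\dots,n-1$ accepts her bundle and is therefore $2$-EFX. The construction of $\cA_n$ and Algorithm~\ref{alg:sweep} each take at most $m$ steps, with $\mathcal{O}(m)$ comparisons per step.
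\end{proof}

\end{document}
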